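\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title[Uncountable families of polynomial configurations]{Sets of large dimension avoiding uncountable families of polynomial configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'ath\'e showed that countably many rational polynomials of degree at most $d$ can be avoided by a compact subset of $\R^n$ of Hausdorff dimension $n/d$. We extend this to uncountable families with real coefficients. Let $Q_1,\dots,Q_k$ have algebraic coefficients and degrees $d_1,\dots,d_k$, and let $Z\subset\R^{k+1}$ have lower box dimension at most $\alpha<1$. We construct a compact set of dimension $n(1-\alpha)/(d_1+\dots+d_k)$ which avoids every non-zero polynomial $a_0+a_1Q_1+\dots+a_kQ_k$ with $a\in Z$. Countably many such families can be treated at once.

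We prove that this dimension is best possible for every $0<\alpha<1$, every $n$ and all degrees $d_l\ge2$.

As an application, any set of angles of lower box dimension $\alpha$ is avoided by a compact set of dimension $n(1-\alpha)/6$.
\end{abstract}

\maketitle

\section{Introduction}

Say that $E\subset\R^n$ \emph{avoids} a polynomial $P$ in $nm$ variables if $P(x_1,\dots,x_m)\ne0$ for all distinct $x_1,\dots,x_m\in E$. M\'ath\'e \cite{Mathe} proved that every countable family of non-zero polynomials with rational coefficients and degree at most $d$ is avoided by a compact set of Hausdorff dimension $n/d$. The notable feature of this bound is that it does not depend on the number of points $m$.

Fraser \cite{Fraser} obtained the same bound for algebraic coefficients. He treated transcendental coefficients by simultaneous approximation; with Dirichlet's theorem, this gives dimension $n/(kd)$ when the coefficients span a space of dimension $k$ over $\Q$. Linear polynomials with arbitrary real coefficients can be avoided in full dimension, see \cite{Mathe,Yavicoli}. These results concern countable families.

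For general patterns the known bounds decay with $m$. Fraser and Pramanik \cite{FP} obtained dimension $1/(m-1)$ for a smooth equation. Denson, Pramanik and Zahl \cite{DPZ} allowed rough patterns. For a condition $P(x_1,\dots,x_m)\in Z$, where $Z\subset\R$ has lower box dimension $\alpha$, their theorem gives $(1-\alpha)/(m-1)$. Denson \cite{Denson} removed the dependence on $m$ for rational linear forms on the line, reaching dimension $1-\alpha$.

Our main result (Theorem~\ref{main}) is a version of M\'ath\'e's theorem for uncountable families of real polynomials. Suppose that $Q_1,\dots,Q_k$ have real algebraic coefficients and degrees $d_1,\dots,d_k$, and that $Z\subset\R^{k+1}$ has lower box dimension at most $\alpha<1$. Then the non-zero polynomials
$$a_0+a_1Q_1+\dots+a_kQ_k\qquad(a\in Z)$$
are all avoided by a compact set of Hausdorff dimension
\begin{equation}\label{exponent}
\frac{n(1-\alpha)}{d_1+\dots+d_k},
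\end{equation}
and one set can serve countably many families. In particular, the values of a polynomial of degree $d$ with algebraic coefficients can be kept out of a given set of lower box dimension $\alpha$ on a set of dimension $n(1-\alpha)/d$ (Theorem~\ref{values}). Taking that set to be $\{0\}$, we recover the theorems of M\'ath\'e and Fraser. For a single real polynomial, $kd$ is replaced by $d_1+\dots+d_k$. For example, if $Q_1$ and $Q_2$ are rational of degrees $d$ and $1$, then $Q_1+\pi Q_2$ is avoided in dimension $n/(d+1)$.

In the other direction, we show that \eqref{exponent} is the exact threshold for all $0<\alpha<1$, all $n$ and all $d_1,\dots,d_k\ge2$; when $n=1$, linear $Q_l$ are allowed too (Theorem~\ref{sharp}). Thus the dependence on $k$ cannot be removed. For every $\alpha>0$ there are countably many families of real polynomials of degree $d\ge 2$, each of lower box dimension at most $\alpha$, which no Borel set of positive dimension avoids simultaneously (Corollary~\ref{fails}). We do not determine the best exponent for \emph{countable} families with transcendental coefficients.

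The construction also applies to $C^1$ functions of $Q_1,\dots,Q_k$. This gives a compact set of dimension $n(1-\alpha)/6$ which contains no angle from a given set of lower box dimension $\alpha$ (Theorem~\ref{angles}). For a single arbitrary angle, the exponent in \cite{Mathe} is $n/8$.

M\'ath\'e places the points near a lattice and shifts one of them so that the value $0$ is missed. A rough set $Z$ may contain the values arising from all the available lattices, so we need a continuous supply of substitutes. We use the points $\sum_{j<T}\gamma_jt^j$, with lattice digits $\gamma_j$ and a small \emph{real} base $t$. Modulo $t^T$, a polynomial takes few values on them, regarded as functions of $t$, and each value moves when $t$ does. Hence most $t$ work. Varying the base in this way is reminiscent of transversality arguments for self-similar sets, as in \cite{Solomyak}. The reduction to local problems with non-vanishing gradient is M\'ath\'e's, and the algebraic digits come from \cite{Fraser}. The proof of sharpness uses a theorem of Orponen, de Saxc\'e and Shmerkin \cite{OSS} and a sampling argument of Alon and Pham \cite{AP}.

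The construction is given in Section~\ref{sec:main} and applied to angles in Section~\ref{sec:angles}. Section~\ref{sec:sharp}, which is independent of these, proves sharpness; one technical proposition is deferred to Section~\ref{sec:growth}. Section~\ref{sec:open} lists open questions.

\begin{notation}
We use the maximum norm $|\cdot|$, and $B(x,r)$ is the closed ball in this norm. If $1/\rho$ is an integer, a \emph{$\rho$-cube} is a closed cube of the grid $\rho\Z^n$. The Lebesgue measure of a set $S$ is $|S|$. We write $e(x)=e^{2\pi ix}$ and $\hat\mu(\xi)=\int e(-\xi x)\,d\mu(x)$.

The lower box dimension of a bounded set $Z$ is $\liminf_{\delta\to0}\log N(Z,\delta)/\log\delta^{-1}$, where $N(Z,\delta)$ is the least number of balls of radius $\delta$ covering $Z$. A set is \emph{$\alpha$-small} if it is a countable union of bounded sets of lower box dimension at most $\alpha$.

A probability measure $\mu$ is \emph{$(s,A)$-Frostman above $\delta$} if $\mu(B(x,r))\le Ar^s$ for all $x$ and all $r\ge\delta$. Constants implied by $O(\cdot)$, $\lesssim$ and $\gtrsim$ never depend on $\delta$.
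\end{notation}

\section{Main result}\label{sec:main}

Throughout this section $n\ge1$, $D\ge1$ and $0\le\alpha<1$ are fixed. A map $Q=(Q_1,\dots,Q_k):\R^{nm}\to\R^k$ is \emph{admissible} if the $Q_l$ are polynomials with real algebraic coefficients and $\deg Q_l\le d_l$ for some positive integers with $d_1+\dots+d_k\le D$.

We first describe the digits. Let $\omega_1,\dots,\omega_g$ be an integral basis of a number field contained in $\R$. Let $b\ge 8$ be an integer such that $\sum_i|\iota(\omega_i)|\le b/8$ for every embedding $\iota$ of the field into $\mathbb C$. For a positive integer $H$ put
$$\Gamma_H=\Big\{\frac1{bH}\sum_{i=1}^g n_i\omega_i : n_i\in\{0,\dots,H-1\}\Big\},\qquad q=H^g,\qquad c=b^{-g}.$$
A non-zero algebraic integer has norm at least $1$ in absolute value. Hence $\Gamma_H$ consists of $q$ points of $[-1/8,1/8]$ at mutual distances at least $c/q$.

\begin{lemma}\label{digits}
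Let $0<\sigma<1$, $T\ge1$ and $q^{-1/\sigma}\le t\le c/(4q)$. If $\gamma_0,\dots,\gamma_{T-1}$ are independent and uniform in $\Gamma_H$, then $\sum_{j<T}\gamma_jt^j$ falls in any given interval of length $r\ge t^T$ with probability at most $(1+2/c)r^\sigma$.
\end{lemma}

\begin{proof}
We may assume $t^{j+1}\le r\le t^j$ with $0\le j<T$. Two sums whose digits first differ at position $i$ are at distance at least $t^i(c/q-t/2)>3t^{i+1}$. So the sums in the interval share the digits $\gamma_0,\dots,\gamma_{j-1}$, and their digits $\gamma_j$ lie in an interval of length $rt^{-j}+t/2\le2rt^{-j}$. The probability is therefore at most $q^{-j-1}+(2/c)q^{-j}rt^{-j}$. Now use $q^{-1}\le t^\sigma$ and $rt^{-j}\le(rt^{-j})^\sigma$.
\end{proof}

A \emph{local problem} consists of the following data:
\begin{itemize}
\item an admissible map $Q$, and a product $X=X_1\times\dots\times X_m$ of pairwise disjoint closed cubes in $\R^n$ with rational vertices;
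\item a closed cube $V\subset\R^p$, and a set $Z\subset V$ of lower box dimension at most $\alpha$;
\item a function $F$ which is $C^1$ near $V\times Q(X)$, such that some first order partial derivative of $f_a(x)=F(a,Q(x))$ with respect to $x$ vanishes at no $(a,x)\in V\times X$.
\end{itemize}

\begin{lemma}\label{local}
Given a local problem and $0<\sigma<(1-\alpha)/D$, there is a constant $A$ with the following property. Let $\rho$ be small enough, suppose that each $X_i$ is a union of $\rho$-cubes, and let $\cK$ be a finite family of $\rho$-cubes. Then for each $K\in\cK$ there are a set $K'$ in the interior of $K$, which is a finite union of cubes of a finer grid, and a probability measure $\mu_K$ on $K'$ with bounded density, such that
\begin{enumerate}
\item[(i)] $\mu_K(B(x,r))\le A(r/\rho)^{n\sigma}$ for all $x$ and all $r>0$;
\item[(ii)] $f_a(y)\ne0$ whenever $a\in Z$ and $y_i\in K_i'$ with $K_i\in\cK$, $K_i\subset X_i$ $(i=1,\dots,m)$.
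\end{enumerate}
\end{lemma}

\begin{proof}
After relabelling, $|\partial f_a/\partial x_{1,1}|\ge c_0>0$ on $V\times X$. Choose $\eps>0$ and an integer $T$ with
\begin{equation}\label{room}
1-\alpha-\eps-D\sigma>1/T.
\end{equation}
Take digits from a number field containing the coefficients of $Q$. Once $\rho$ and $\cK$ are fixed, we choose a very small $\delta$ with $N(Z,\delta)\le\delta^{-\alpha-\eps}$. Implied constants may depend on $\rho$, $\cK$ and $T$. Put
$$\tau=\delta^{1/T},\qquad I=[\tau/2,\tau],\qquad H=\lceil(2/\tau)^{\sigma/g}\rceil .$$
Then $q^T=O(\delta^{-\sigma})$. Since $\sigma<1$, Lemma~\ref{digits} applies to every $t\in I$.

Let $p_K$ be the centre of $K\in\cK$. Let $v_K=(1,0,\dots,0)$ if $K\subset X_1$, and $v_K=0$ otherwise. For $\gamma=(\gamma_0,\dots,\gamma_{T-1})\in(\Gamma_H^n)^T$ define
$$x_{K,\gamma}(t)=p_K+tv_K+\rho\sum_{j<T}\gamma_jt^j\qquad(t\in I).$$
This point is within $\rho/4+\tau$ of $p_K$. By a \emph{curve} we mean a map $x:I\to X$ whose $i$-th component is some $x_{K_i,\gamma^{(i)}}$ with $K_i\subset X_i$. The velocity of a curve differs by at most $\rho/2$ from the unit vector in the direction $x_{1,1}$. So if $\rho$ is small in terms of the local problem,
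\begin{equation}\label{moves}
\Big|\frac{d}{dt}f_a(x(t))\Big|\ge\frac{c_0}2\qquad(a\in V,\ t\in I).
\end{equation}

Each $Q_l(x(t))$ is a polynomial in $t$ of bounded degree. There are positive integers $B_1,B_2$, independent of $\delta$, such that its coefficients have the form
$$\frac1{B_1H^{d_l}}\sum_{i=1}^gn_i\omega_i,\qquad n_i\in\Z,\quad|n_i|\le B_2H^{d_l}.$$
Indeed, the coefficients of the coordinates of $x(t)$ have such a form with $H$ in place of $H^{d_l}$, the products $\omega_i\omega_j$ are integer combinations of the basis, and the coefficients of $Q_l$ are fixed rational combinations of it. So each coefficient of $Q_l(x(t))$ is $O(1)$ and has $O(q^{d_l})$ possible values.

Call two curves $x,\tilde x$ equivalent if $Q_l(x(t))\equiv Q_l(\tilde x(t))$ modulo $t^T$ for every $l$. There are $O(q^{DT})=O(\delta^{-D\sigma})$ classes, and equivalent curves satisfy $|Q(x(t))-Q(\tilde x(t))|=O(\delta)$ on $I$. Choose a representative of each class, and a $2\delta$-dense set $Z^*\subset Z$ with at most $\delta^{-\alpha-\eps}$ points. The function $F$ is Lipschitz on the compact set $V\times Q(X)$. Hence there is a constant $B$ such that, for every curve $x$ with representative $x^*$ and every $a\in Z$ with nearest point $a^*\in Z^*$,
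\begin{equation}\label{close}
|f_a(y)-f_{a^*}(x^*(t))|\le B\delta\quad\text{if } t\in I,\ y\in X,\ |y-x(t)|\le\delta.
\end{equation}
By \eqref{moves}, for each pair $(a^*,x^*)$ the set of $t\in I$ with $|f_{a^*}(x^*(t))|\le B\delta$ has measure $O(\delta)$. The union of these sets has measure $O(\delta^{1-\alpha-\eps-D\sigma})$, which is less than $|I|$ by \eqref{room}. Fix $t\in I$ outside the union.

Let $h=\rho/\lceil1/\delta\rceil$. For each $K$ and $\gamma$ choose an $h$-cube containing $x_{K,\gamma}(t)$. Let $K'$ be the union of these cubes, and let $\mu_K$ be the average over $\gamma$ of the normalised Lebesgue measures on them. Then $K'$ lies in the interior of $K$, and \eqref{close} gives (ii). For $r\ge h$ we have $4r/\rho\ge t^T$, so Lemma~\ref{digits}, applied in each coordinate, gives
$$\mu_K(B(x,r))\le(1+2/c)^n(4r/\rho)^{n\sigma}.$$
The density of $\mu_K$ is constant on each $h$-cube and $\sigma<1$, so the same bound holds for $r<h$ with an extra factor $2^n$. This proves (i), with $A$ independent of $\rho$.
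\end{proof}

\begin{prop}\label{regular}
Consider countably many triples $(Q,F,Z)$, where $Q:\R^{nm}\to\R^k$ is admissible, $F$ is a $C^1$ function on an open subset of $\R^p\times\R^k$, and $Z\subset\R^p$ is $\alpha$-small. (Here $m,k,p$ may vary with the triple.) There is a compact set $E\subset\R^n$ of Hausdorff dimension $n(1-\alpha)/D$ such that, for every triple and every $a\in Z$, the function $f_a(x)=F(a,Q(x))$ has no zero $x=(x_1,\dots,x_m)$ with distinct $x_i\in E$ and $\nabla f_a(x)\ne0$.
\end{prop}

\begin{proof}
Splitting the sets $Z$, we may assume that each has lower box dimension at most $\alpha$. Every pair $(a,x)$ to be excluded lies in $(Z\cap V)\times X$ for a local problem in which $V$ also has rational vertices. There are countably many such problems. List them in an infinite sequence, repeating or adding problems if necessary. Choose positive numbers $\sigma_j$ increasing strictly to $(1-\alpha)/D$, and put $s_j=n\sigma_j<n$.

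Let $\mu_0$ be Lebesgue measure on $E_0=[0,1]^n$. Suppose that $E_{j-1}$ is a finite union of grid cubes carrying a probability measure $\mu_{j-1}$ of density at most $\Lambda$. Take a grid of small side $\rho_j$ which refines all previous grids and is such that the cubes $X_i$ of the $j$-th problem are unions of $\rho_j$-cubes. Apply Lemma~\ref{local} to this problem, to $\sigma_j$, and to the $\rho_j$-cubes $K$ of $E_{j-1}$. Set
$$E_j=\bigcup_KK',\qquad\mu_j=\sum_K\mu_{j-1}(K)\mu_K.$$
Since $A$ does not depend on $\rho_j$, we can take $\rho_j$ so small that
\begin{equation}\label{mass}
\mu_j(B(x,r))\le6^n\Lambda A\rho_j^{\,n-s_j}r^{s_j}\le r^{s_j}\qquad(0<r\le2\rho_j).
\end{equation}
We also arrange that $\rho_j\to0$.

Let $E=\bigcap E_j$. A point of $E\cap X_i$ lies in the interior of a $\rho_j$-cube, which is then contained in $X_i$. So Lemma~\ref{local}(ii) shows that $E$ contains none of the excluded configurations.

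Let $\mu$ be a weak limit point of $(\mu_j)$; it is supported on $E$. All $\mu_i$ with $i\ge j$ give the same mass to each $\rho_{j+1}$-cube. Hence, by \eqref{mass}, an open ball of radius $r\in[\rho_{j+1},\rho_j]$ centred at $x$ has $\mu$-measure at most $\mu_j(B(x,2r))\le(2r)^{s_j}$. The mass distribution principle gives $\dim_HE\ge n(1-\alpha)/D$. If the inequality is strict, pass to a compact subset of exactly this dimension (see \cite[Chapter~8]{Mattila}).
\end{proof}

As in \cite{Mathe}, for polynomials the condition on the gradient can be dropped.

\begin{theorem}\label{main}
Let $n\ge1$, $D\ge1$ and $0\le\alpha<1$. For each $j$ in a countable set, let $Q_{j,1},\dots,Q_{j,k_j}$ be non-constant polynomials in $nm_j$ variables with real algebraic coefficients, whose degrees add up to at most $D$, and let $Z_j\subset\R^{k_j+1}$ be $\alpha$-small. Then there is a compact set $E\subset\R^n$ of Hausdorff dimension $n(1-\alpha)/D$ which avoids every non-zero polynomial
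$$a_0+a_1Q_{j,1}+\dots+a_{k_j}Q_{j,k_j}\qquad(a\in Z_j)$$
for every $j$.
\end{theorem}

\begin{proof}
Put $Q_j=(Q_{j,1},\dots,Q_{j,k_j})$. For every multi-index $\beta$ the map $\partial^\beta Q_j$ is admissible. Apply Proposition~\ref{regular} to all triples $(\partial^\beta Q_j,F_\beta,Z_j)$, where $F_0(a,z)=a_0+\sum a_lz_l$ and $F_\beta(a,z)=\sum a_lz_l$ for $\beta\ne0$.

Suppose that a non-zero polynomial $P$ of the $j$-th family vanishes at $x$. Take a derivative of $P$ of least order which does not vanish at $x$, and omit one differentiation. This gives $\beta$ such that $\partial^\beta P=F_\beta(a,\partial^\beta Q_j)$ vanishes at $x$ while its gradient does not. Hence $x$ does not consist of distinct points of $E$.
\end{proof}

The case $k_j=1$, $a_1=1$ reads as follows.

\begin{theorem}\label{values}
For each $j$ in a countable set, let $P_j$ be a non-constant polynomial in $nm_j$ variables with real algebraic coefficients and degree at most $d$, and let $Z_j\subset\R$ be $\alpha$-small, where $0\le\alpha<1$. Then there is a compact set $E\subset\R^n$ of Hausdorff dimension $n(1-\alpha)/d$ such that $P_j(x_1,\dots,x_{m_j})\notin Z_j$ for all $j$ and all distinct $x_1,\dots,x_{m_j}\in E$.
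\end{theorem}

\section{Angle sets}\label{sec:angles}

\begin{theorem}\label{angles}
Let $n\ge2$, $0\le\alpha<1$, and let $S\subset[0,\pi]$ be $\alpha$-small. There is a compact set $E\subset\R^n$ of Hausdorff dimension $n(1-\alpha)/6$ in which no three distinct points form an angle belonging to $S$.
\end{theorem}

\begin{proof}
Write $\|\cdot\|$ for the Euclidean norm. We use Proposition~\ref{regular} with $D=6$,
$$Q(x,y,z)=\big(\langle y-x,z-x\rangle,\ \|y-x\|^2,\ \|z-x\|^2\big),\qquad F(\theta,u,v,w)=u-\sqrt{vw}\cos\theta,$$
where $v,w>0$, and $Z=S\cap(0,\pi)$. If the angle at $x$ is $\theta\in Z$, then $f_\theta(x,y,z)=0$. The gradient of $f_\theta$ in $y$ is then the component of $z-x$ orthogonal to $y-x$, which is non-zero.

To exclude the angles $0$ and $\pi$, add the triples used in the proof of Theorem~\ref{main} for the polynomial $(y_1-x_1)(z_2-x_2)-(y_2-x_2)(z_1-x_1)$.
\end{proof}

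\section{Families which cannot be avoided}\label{sec:sharp}

We shall choose the coefficients at random, scale by scale. The difficulty is that a single choice must work for all sets $E$. We overcome it by finding polynomials whose values on any large set come close to all points of a member of a short list of large sets.

Call $d\ge1$ an \emph{allowed degree} if $d\ge2$ or $n=1$. A \emph{$(\sigma,\eta,\delta)$-system} for a polynomial in $m$ points of $\R^n$ is a sequence $\mu_1,\dots,\mu_m$ of measures on $[0,1]^n$, each $(n\sigma,\delta^{-\eta})$-Frostman above $\delta$. The following is proved in Section~\ref{sec:growth}.

\begin{prop}\label{growth}
Let $d$ be an allowed degree, $0<\sigma<1/d$ and $0<\kappa<\sigma/2$. There are $\eta>0$ and a rational polynomial $W$ of degree $d$ such that the following holds for small $\delta$. The measures of any $(\sigma,\eta,\delta)$-system for $W$ have normalised restrictions $\mu_i'$ such that the image of $\prod\mu_i'$ under $W$ is $(d\sigma,\delta^{-\kappa})$-Frostman above $\delta$.
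\end{prop}

The sampling step in the next proof is taken from Alon and Pham \cite[Section~2]{AP}.

\begin{lemma}\label{list}
Let $d,\sigma,\kappa$ be as in Proposition~\ref{growth}. There are $\eta>0$, a rational polynomial $Q$ of degree $d$, and for each small $\delta$ a family $\cC$ of at most $\exp(\delta^{-6\kappa})$ finite subsets of a fixed bounded interval, such that
\begin{enumerate}
\item[(i)] each $C\in\cC$ carries a measure which is $(d\sigma,\delta^{-4\kappa})$-Frostman above $\delta$;
\item[(ii)] for every $(\sigma,\eta,\delta)$-system for $Q$, some $C\in\cC$ lies in the $O(\delta)$-neighbourhood of $Q(\prod\spt\mu_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $W$ and $\eta$ from Proposition~\ref{growth}. Let $h=\lceil1/\kappa\rceil$, and let $Q$ be the sum of $2^h$ copies $W_i$ of $W$ in disjoint sets of points. Given a system, restrict its measures as in the proposition, and let $\nu_i$ be the distribution of the integer nearest to $W_i/\delta$. Fix an odd integer $p$ comparable to $1/\delta$, so large that all sums of these integers lie in $(-p/2,p/2)$. We identify this range of integers with $\Z/p\Z$. Put $K=p^\kappa$.

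Place the $\nu_i$ at the leaves of a binary tree of height $h$, and put at each other vertex the convolution of its two children. Every probability vector on $\Z/p\Z$ has $\ell^2$ norm between $p^{-1/2}$ and $1$. As $K^{-h}<p^{-1/2}$, some vertex $f=\varphi*\psi$ satisfies
$$\max(\|\varphi\|_2,\|\psi\|_2)\le K\|f\|_2.$$
Translate $f$ by a sum of points from the supports of the leaves not below it, so that $\spt f\subset\spt(\nu_1*\dots*\nu_{2^h})$.

Write $f(x)=\sum_\xi c_\xi e(\xi x/p)$ and $S=\sum|c_\xi|$. By Cauchy--Schwarz and Parseval,
$$\max f\le S\le\|\varphi\|_2\|\psi\|_2\le K^2\|f\|_2^2.$$
The points where $f<\|f\|_2^2/2$ contribute at most half of $\sum f(x)^2$. So the other points have total $f$-mass at least $\|f\|_2^2/(2S)\ge1/(2K^2)$, and at each of them $f/S\ge1/(2K^2)$.

If $\xi$ is chosen with probability $|c_\xi|/S$, then $f(x)/S$ is the expectation of $\cos(2\pi(\xi x+\theta_\xi)/p)$ for suitable real $\theta_\xi$. Rounding $\theta_\xi$ to an integer costs at most $\pi/p\le1/(16K^2)$. Take $N=\lceil1000K^4\log p\rceil$ independent samples. Hoeffding's inequality and a union bound over $x$ give a function
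\begin{equation}\label{sample}
g(x)=\frac1N\sum_{j=1}^N\cos\frac{2\pi(\xi_jx+\theta_j)}p,\qquad\xi_j,\theta_j\in\Z/p\Z,
\end{equation}
with $|g-f/S|\le1/(8K^2)$ everywhere. The set $C_g=\{x:g(x)>1/(4K^2)\}$ is thus contained in $\spt f$, and its $f$-mass is at least $1/(2K^2)$.

It follows that $\delta C_g$ is within $2^h\delta$ of $Q(\prod\spt\mu_i)$. After scaling by $\delta$, each $\nu_i$ is $(d\sigma,2\delta^{-\kappa})$-Frostman above $\delta$, and hence so is $f$. The normalised restriction of $f$ to $C_g$ therefore gives a measure as in (i). Let $\cC$ consist of all the sets $\delta C_g$, with $g$ of the form \eqref{sample}, which carry such a measure. There are at most $p^{2N}\le\exp(\delta^{-6\kappa})$ of them.
\end{proof}

For the rest of the section fix $0<\alpha<1$ and allowed degrees $d_1,\dots,d_k$ with sum $D$. For $a=(a_0,\dots,a_k)$ write $a'=(a_1,\dots,a_k)$.

\begin{prop}\label{hit}
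Let $(1-\alpha)/D<\sigma<1/D$. There are $0<\eta<1$, rational polynomials $Q_1,\dots,Q_k$ of degrees $d_1,\dots,d_k$ in disjoint sets of points, and for each small $\delta$ a set $Y_\delta\subset\R\times[1,2]^k$ of at most $\delta^{-\alpha}$ points, with the following property. For every $(\sigma,\eta,\delta)$-system on all these points and every cube $U\subset[1,2]^k$ of side at least $\delta^\eta$, there are $x\in\prod\spt\mu_i$ and $a\in Y_\delta$ such that
$$a'\in U\qquad\text{and}\qquad a_0+\sum_{l=1}^ka_lQ_l(x)=O(\delta).$$
\end{prop}

\begin{proof}
Choose $0<\kappa<\sigma/2$ with $20k\kappa<\alpha-1+D\sigma$. Take $Q_l$ and $\cC_l$ from Lemma~\ref{list} for the degree $d_l$, with a common $\eta\le\kappa$. Divide $[1,2]^k$ into $\lceil2\delta^{-\eta}\rceil^k$ equal cubes. Every $U$ contains one of them.

Fix one such cube $U'$ and sets $C_l\in\cC_l$. By Lemma~\ref{list}(i), the product $C=C_1\times\dots\times C_k$ carries a measure $\lambda$ which is $(D\sigma,\delta^{-4k\kappa})$-Frostman above $\delta$. For $a\in\R\times U'$ let
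$$\Phi(a)=\lambda\{w:|a_0+\langle a',w\rangle|\le\delta\},\qquad\Omega=\{a:\Phi(a)>0\}.$$
We estimate $|\Omega|$ by the second moment argument familiar from Marstrand's projection theorem. We have $\int\Phi=2\delta|U'|\gtrsim\delta^{1+k\kappa}$. The set of $a'\in U'$ with $|\langle a',w-\tilde w\rangle|\le2\delta$ has measure at most $\min(1,4\delta/|w-\tilde w|)$. Summing over dyadic values of $|w-\tilde w|$ and using $D\sigma<1$, we get
$$\int\Phi^2\le2\delta\iint\min\Big(1,\frac{4\delta}{|w-\tilde w|}\Big)\,d\lambda(w)\,d\lambda(\tilde w)\lesssim\delta^{1+D\sigma-4k\kappa}.$$
By Cauchy--Schwarz, $|\Omega|\gtrsim\delta^{1-D\sigma+6k\kappa}\ge\delta^{\alpha-14k\kappa}$.

All the sets $\Omega$ lie in a fixed box $[-B,B]\times[1,2]^k$. Choose $\lfloor\delta^{-\alpha}\rfloor$ independent uniform points of this box. They miss a given $\Omega$ with probability at most $\exp(-c\delta^{-14k\kappa})$, for a constant $c>0$. The number of choices of $(U',C_1,\dots,C_k)$ is at most $(3\delta^{-\kappa})^k\exp(k\delta^{-6\kappa})$. So for small $\delta$ some outcome $Y_\delta$ meets every $\Omega$.

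Given a system, take the sets $C_l$ supplied by Lemma~\ref{list}(ii), a cube $U'\subset U$, and $a\in Y_\delta\cap\Omega$. Then $|a_0+\langle a',w\rangle|\le\delta$ for some $w\in C$. Since the $Q_l$ use disjoint sets of points, there is $x\in\prod\spt\mu_i$ with $Q_l(x)=w_l+O(\delta)$ for all $l$.
\end{proof}

\begin{theorem}\label{sharp}
Let $n\ge1$ and $0<\alpha<1$. Let $d_1,\dots,d_k$ be positive integers, all at least $2$ if $n\ge2$. There are countably many families of non-zero polynomials
$$\{a_0+a_1Q_1+\dots+a_kQ_k:a\in Z\},$$
in each of which the $Q_l$ are rational of degree $d_l$ and $Z\subset\R\times[1,2]^k$ is compact of lower box dimension at most $\alpha$, such that no Borel set $E\subset\R^n$ with
$$\dim_HE>\frac{n(1-\alpha)}{d_1+\dots+d_k}$$
avoids all their members.
\end{theorem}

\begin{proof}
It is enough to fix $\sigma\in((1-\alpha)/D,1/D)$ and to treat Borel sets $E\subset[0,1]^n$ with $\dim_HE>n\sigma$. We can then take the union of the families over rational $\sigma$ and over translations of the points by $\Z^n$.

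Take $Q_l$, $\eta$ and $Y_\delta$ from Proposition~\ref{hit}, and let $m$ be the total number of points. Choose small reciprocals of integers $\delta_j$ with $\delta_{j+1}^\eta\le\delta_j^{n+2}$. For a large constant $B$, depending only on the $Q_l$ and the implied constant in that proposition, put
$$Z_J=\{a\in\R\times[1,2]^k:\dist(a,Y_{\delta_j})\le B\delta_j\text{ for all }j\ge J\}.$$
Each $Z_J$ is compact, and $N(Z_J,B\delta_j)\le\delta_j^{-\alpha}$ for $j\ge J$, so its lower box dimension is at most $\alpha$. The corresponding polynomials are non-zero because the $Q_l$ use disjoint sets of points.

By Frostman's lemma there is a probability measure $\mu$ with compact support in $E$ and $\mu(B(x,r))\le Ar^{n\sigma}$ for all $x,r$. Call a $\delta_j$-cube in $[0,1]^n$ \emph{rich} if its measure is at least $\delta_j^{n+1}$. The other $\delta_j$-cubes have total measure at most $\delta_j$. Fix $m$ disjoint closed balls of positive measure, let $J$ be large, and call these balls $X_i^{J-1}$.

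Let $j\ge J$, and suppose that we have closed sets $X_i^{j-1}$ with $\mu(X_i^{j-1})\ge\delta_{j-1}^{n+1}$. The part of $X_i^{j-1}$ covered by rich $\delta_j$-cubes has measure at least $\delta_{j-1}^{n+1}/2$. Let $\mu_i$ be the normalised restriction of $\mu$ to this part. Since $2A\delta_{j-1}^{-n-1}\le\delta_j^{-\eta}$, these measures form a $(\sigma,\eta,\delta_j)$-system. Let $U\subset[1,2]^k$ be a cube of side $\delta_{j-1}$, containing $(a^{j-1})'$ if $j>J$. Proposition~\ref{hit} gives $x^j\in\prod\spt\mu_i$ and $a^j\in Y_{\delta_j}$ with $(a^j)'\in U$ and
\begin{equation}\label{almost}
a_0^j+\sum_la_l^jQ_l(x^j)=O(\delta_j).
\end{equation}
Let $X_i^j$ be a rich $\delta_j$-cube containing $x_i^j$, and continue.

By construction $|x^{j+1}-x^j|\le\delta_j$ and $|(a^{j+1})'-(a^j)'|\le\delta_j$. Then \eqref{almost} gives $a_0^{j+1}-a_0^j=O(\delta_j)$, with a constant independent of $E$. So $x^j\to x$ and $a^j\to a$, where $|a-a^j|\le B\delta_j$ if $B$ was chosen large enough. Thus $a\in Z_J$ and $a_0+\sum a_lQ_l(x)=0$. The point $x_i$ lies in $\spt\mu\subset E$, within $2\delta_J$ of the $i$-th ball, so for large $J$ the points $x_i$ are distinct.
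\end{proof}

\begin{remark}
For $k=1$ the equation says that $Q_1(x)$ belongs to $\{-a_0/a_1:a\in Z\}$, a Lipschitz image of $Z$. Hence Theorem~\ref{values} is also sharp for $0<\alpha<1$ and every allowed degree.
\end{remark}

Taking $d_1=\dots=d_k=d$ and the union over all $k$, we obtain the following.

\begin{cor}\label{fails}
Let $n\ge1$, $d\ge2$ and $\alpha>0$. There are countably many compact families of real polynomials of degree $d$, each of lower box dimension at most $\alpha$ in its space of coefficients, such that no Borel subset of $\R^n$ of positive Hausdorff dimension avoids all their members.
\end{cor}

\section{Sums of products}\label{sec:growth}

It remains to prove Proposition~\ref{growth}. We use the following theorem. In \cite{OSS} the hypothesis is a bound on the energies at scale $\delta$. The Frostman condition below implies that bound, after a slight decrease of the exponents.

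\begin{theorem}[Orponen, de Saxc\'e and Shmerkin {\cite[Theorem~1.5]{OSS}}]\label{oss}
Let $N\ge2$ and $s_1,\dots,s_N\in(0,1]$ with $\sum s_i>1$. There are $\eps_0,\tau_0>0$ such that the following holds for small $\delta$. If $\lambda_i$ is a measure on $[-1,1]$ which is $(s_i,\delta^{-\eps_0})$-Frostman above $\delta$ for each $i$, then
$$\Big|\int e(-\delta^{-1}x_1\cdots x_N)\,d\lambda_1(x_1)\cdots d\lambda_N(x_N)\Big|\le\delta^{\tau_0}.$$
\end{theorem}

We need a consequence of it for exponents whose sum is less than $1$.

\begin{lemma}\label{spectrum}
Let $d\ge1$ and $0<\kappa<\sigma<1/d$. There are $\eta,\tau>0$ such that the following holds for small $\delta$. Let $\lambda_1,\dots,\lambda_d$ be measures on $[0,1]$ which are $(\sigma,\delta^{-\eta})$-Frostman above $\delta$. Let $\Pi$ be the distribution of $\prod_{i=1}^d(u_i-u_i')$, where all variables are independent and $u_i,u_i'$ have distribution $\lambda_i$. Then $\hat\Pi\ge0$, and
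$$\big|\{\xi\in[-R,R]:\hat\Pi(\xi)\ge\delta^\tau\}\big|\le\delta^{-\kappa}R^{1-d\sigma}\qquad(1\le R\le1/\delta).$$
\end{lemma}

\begin{proof}
The function $\hat\Pi$ is an average of dilates of $|\hat\lambda_1|^2$, so it is non-negative. Put $\beta=1-d\sigma+\kappa/2\in(0,1)$. Take $\eps_0,\tau_0$ from Theorem~\ref{oss} for the $d+1$ exponents $\beta,\sigma,\dots,\sigma$, and let $\eta=\kappa\eps_0/4$, $\tau=\kappa\tau_0/8$.

Suppose that the set $S$ in the statement is too large for some $R$. Choose an interval $I\subset[-R,R]$ maximising $|S\cap I|/|I|^\beta$, which is possible as $\beta<1$. The maximum is at least $\delta^{-\kappa/2}/2$, so $L=|I|$ satisfies $\delta^{-\kappa/2}/2\le L\le2/\delta$. Let $\vartheta$ be normalised Lebesgue measure on $S\cap I$. By maximality, $\vartheta(I')\le(|I'|/L)^\beta$ for every interval $I'$. Let $\lambda_0$ be the image of $\vartheta\times\vartheta$ under $(\xi,\xi')\mapsto(\xi-\xi')/L$. It is a measure on $[-1,1]$ with $\lambda_0(B(x,r))\le2r^\beta$ for all $x,r$. By Cauchy--Schwarz,
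$$\delta^{2\tau}\le\Big(\int\hat\Pi\,d\vartheta\Big)^2=\Big|\int\hat\vartheta\,d\Pi\Big|^2\le\int|\hat\vartheta|^2\,d\Pi=\iint e(-Lwz)\,d\lambda_0(w)\,d\Pi(z).$$
The distribution of $u_i-u_i'$ is $(\sigma,2\delta^{-\eta})$-Frostman above $1/L$, and $2\delta^{-\eta}\le L^{\eps_0}$. Theorem~\ref{oss} at scale $1/L$ therefore bounds the last integral by $L^{-\tau_0}=O(\delta^{4\tau})$. This is a contradiction for small $\delta$.
\end{proof}

To pass from $\R^n$ to the line we use the linear forms
$$\ell_v(x)=\frac1n\sum_{i=1}^n(v/L)^{i-1}x_i\qquad(v=0,\dots,L-1),$$
where $L$ is a positive integer and $0^0=1$. They map $[0,1]^n$ into $[0,1]$, and any $n$ of them are linearly independent.

\begin{lemma}\label{project}
Let $0<\sigma<1$, $\eta>0$ and $b=\lceil5/\eta\rceil$. Fix $L$, and let $\delta$ be small. Every measure $\mu$ on $[0,1]^n$ which is $(n\sigma,\delta^{-\eta/5})$-Frostman above $\delta$ has a normalised restriction whose image under $\ell_v$ is $(\sigma,\delta^{-\eta})$-Frostman above $\delta$ for all but at most $(n-1)b$ values of $v$.
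\end{lemma}

\begin{proof}
Put $\eps=\eta/5$ and $r_i=\delta^{i/b}$. For $1\le i\le b$, partition $\R$ into intervals of length $r_i$. Call such an interval $I$ \emph{heavy} for $v$ if $\mu(\ell_v^{-1}(I))>\delta^{-2\eps}r_i^\sigma$. There are at most $\delta^{2\eps}r_i^{-\sigma}$ of these. Given $i$ and $n$ distinct forms, the points which all of them map into heavy intervals can be covered by $O(\delta^{2n\eps}r_i^{-n\sigma})$ balls of radius $r_i$. These points have total measure $O(\delta^\eps)$.

So outside a set of measure $1/2$, for each $x$ there are at most $(n-1)b$ values $v$ such that $\ell_v(x)$ lies in a heavy interval at one of the $b$ scales. This set of values is constant on a Borel set of measure at least $2^{-L-1}$, to which we restrict $\mu$. For any other $v$, the image of the normalised restriction gives each interval of the $i$-th partition mass at most $2^{L+1}\delta^{-2\eps}r_i^\sigma$. For $\delta\le r\le1$ there is $0\le i\le b$ with $r\le r_i\le\delta^{-\eps}r$. Hence balls of radius $r$ have mass $O(\delta^{-3\eps}r^\sigma)$, which suffices.
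\end{proof}

The exceptional forms depend on the measure, while $W$ has to be chosen in advance. We therefore build all the forms into $W$.

\begin{proof}[Proof of Proposition~\ref{growth}]
Take $\eta_0$ and $\tau$ from Lemma~\ref{spectrum}, with $\kappa/2$ in place of $\kappa$. Put $\eta=\eta_0/5$, $b=\lceil5/\eta_0\rceil$ and $L=d(n-1)b+1$. Consider the following polynomial in $dL$ points $x_{i,v}\in\R^n$ $(1\le i\le d,\ v\in\Z/L\Z)$:
$$G=\sum_{v_1,\dots,v_d\in\Z/L\Z}\ \prod_{i=1}^d\ell_{v_1+\dots+v_d}(x_{i,v_i}).$$
Given a $(\sigma,\eta,\delta)$-system for $G$, restrict each measure as in Lemma~\ref{project}, applied with $\eta_0$. Let the points be independent with these distributions.

We claim that for some $v_1,\dots,v_d$ the sum $v=v_1+\dots+v_d$ is exceptional for none of the points $y_i=x_{i,v_i}$. If $n=1$ there are no exceptional values. If $d\ge2$, choose the $v_i$ uniformly and independently. Then $v$ is uniform and independent of each single $v_i$, so the probability of failure is at most $d(n-1)b/L<1$.

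Fix such $v_1,\dots,v_d$. Then $G$ is the sum of $\prod_i\ell_v(y_i)$ and of terms each of which omits at least one $y_i$. Condition on all the other points and apply Cauchy--Schwarz once in each $y_i$. This removes the other terms, and gives
$$|\mathbb E\,e(-\xi G)|^{2^d}\le\hat\Pi(\xi),$$
where $\Pi$ is the measure of Lemma~\ref{spectrum} formed from the distributions of the $\ell_v(y_i)$.

Let $W$ be the sum of $M=\lceil2^d/\tau\rceil$ copies of $G$ in disjoint sets of points. Restrict the measures of each copy as above, and let $\nu$ be the distribution of $W$. By Lemma~\ref{spectrum}, for $1\le R\le1/\delta$ we have $|\hat\nu|\le\delta$ on $[-R,R]$, apart from a set of measure at most $M\delta^{-\kappa/2}R^{1-d\sigma}$. Majorising an interval by a Fej\'er kernel, we obtain for $\delta\le r\le1$
$$\nu(B(x,r))\lesssim r\int_{-1/r}^{1/r}|\hat\nu(\xi)|\,d\xi\lesssim\delta^{-\kappa/2}r^{d\sigma}+\delta\lesssim\delta^{-\kappa/2}r^{d\sigma}.$$
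For small $\delta$ this is at most $\delta^{-\kappa}r^{d\sigma}$.
\end{proof}

\section{Open questions}\label{sec:open}

The proof of Theorem~\ref{sharp} needs $\alpha>0$, and says nothing about countable families. These can behave differently: on the line, countably many real linear forms are avoidable in dimension $1$, whereas the threshold $(1-\alpha)/k$ tends to $1/k$ as $\alpha\to0$.

\begin{question}
Is every cubic polynomial with real coefficients avoided by a compact subset of $\R^n$ of Hausdorff dimension $n/3$?
\end{question}

In Lemma~\ref{local} the set $Z$ is covered by balls of a single size.

\begin{question}
Does Theorem~\ref{values} remain true if the sets $Z_j$ are only assumed to have Hausdorff dimension at most $\alpha$?
\end{question}

The sets $Z_J$ in the proof of Theorem~\ref{sharp} are only known to be small along a sparse sequence of scales.

\begin{question}
Can the parameter sets in Theorem~\ref{sharp} be chosen to have upper box dimension at most $\alpha$?
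\end{question}

\begin{thebibliography}{99}

\bibitem{AP} N. Alon and H. T. Pham, \emph{Random Cayley graphs and random sumsets}, arXiv:2509.02561.

\bibitem{Denson} J. Denson, \emph{Cartesian products avoiding patterns}, thesis, University of British Columbia, 2019, arXiv:1912.00573.

\bibitem{DPZ} J. Denson, M. Pramanik and J. Zahl, \emph{Large sets avoiding rough patterns}, arXiv:1904.02337.

\bibitem{Fraser} R. Fraser, \emph{A framework for constructing sets without configurations}, arXiv:1810.01219.

\bibitem{FP} R. Fraser and M. Pramanik, \emph{Large sets avoiding patterns}, Anal. PDE \textbf{11} (2018), 1083--1111.

\bibitem{Mathe} A. M\'ath\'e, \emph{Sets of large dimension not containing polynomial configurations}, Adv. Math. \textbf{316} (2017), 691--709, arXiv:1201.0548.

\bibitem{Mattila} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

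\bibitem{OSS} T. Orponen, N. de Saxc\'e and P. Shmerkin, \emph{On the Fourier decay of multiplicative convolutions}, arXiv:2309.03068.

\bibitem{Solomyak} B. Solomyak, \emph{On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem)}, Ann. of Math. \textbf{142} (1995), 611--625.

\bibitem{Yavicoli} A. Yavicoli, \emph{Large sets avoiding linear patterns}, arXiv:1706.08118.

\end{thebibliography}

\end{document}
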